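# A short proof of local well-posedness for quadratic Schrödinger equations on the half-line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Cavalcante's theorem on the Dirichlet problem for $iu_t-u_{xx}=N$ on the half-line. It covers $-\frac34<s\le0$ for $N=u^2,\bar u^2$ and $-\frac14<s\le 0$ for $N=|u|^2$. One bilinear estimate with a gain of derivatives treats all three nonlinearities and makes temporal Bourgain spaces unnecessary. One explicit Fourier multiplier replaces the analytic family of boundary forcing operators.

## 1. Introduction

Let $N(u,v)$ be one of $uv$, $u\bar v$, $\bar u\bar v$. We consider

$$
\begin{cases}
iu_t-u_{xx}=N(u,u), & x>0,\ 0<t<T,\\
u(x,0)=u_0(x), & x>0,\\
u(0,t)=f(t), & 0<t<T.
\end{cases}\tag{1}
$$

Write $\langle y\rangle=(1+y^2)^{1/2}$ and $\hat u(\xi,\tau)=\iint e^{-i(x\xi+t\tau)}u\,dx\,dt$. The partial Fourier transforms are $\mathcal F_x$ and $\mathcal F_t$.

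For an open interval $I$, the space $H^a(I)$ consists of restrictions of elements of $H^a(\mathbb R)$, with the quotient norm. For $I=\mathbb R^+$ and $a<0$, this is the dual of $\{g\in H^{-a}(\mathbb R):\operatorname{supp}g\subset[0,\infty)\}$, as in [4]. Set

$$
\|u\|_{X^{a,b}}=\|\langle\xi\rangle^a\langle\tau-\xi^2\rangle^b\hat u\|_{L^2},\qquad
Y^a=C_b(\mathbb R_t;H^a(\mathbb R_x))\cap C_b(\mathbb R_x;H^{\frac{2a+1}4}(\mathbb R_t)),
$$

where $C_b$ means bounded and continuous. Throughout, $\mu=\frac{2s+1}4$.

**Theorem** (Cavalcante [4, Theorem 1.1]). *Let $-\frac34<s\le0$ if $N=uv$ or $\bar u\bar v$, and let $-\frac14<s\le0$ if $N=u\bar v$. There are $b\in(0,\frac12)$ and $c>0$ for which the following hold, with $Z=X^{s,b}\cap Y^s$.*

1. *For $u\in Z$, the product $N(u,u)$ is a well-defined distribution. Its restriction to an open set depends only on the restriction of $u$ to that set.*
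2. *Let $R>0$ and $T=c(1+R)^{-8/3}$. If $\|u_0\|_{H^s(\mathbb R^+)}+\|f\|_{H^\mu(\mathbb R^+)}<R$, then (1) has a solution $u\in Z$. The equation holds in the sense of distributions, and the data are attained as traces in $Y^s$.*
3. *The map $(u_0,f)\mapsto u$ is analytic from this ball into $Z$. By restriction, it is analytic into $C([0,T];H^s(\mathbb R^+))\cap C_b([0,\infty);H^\mu(0,T))$.*

Analytic means real-analytic; for $N=uv$ the map is holomorphic. As in [4], uniqueness among all distributional solutions is not asserted.

### Previous work

The ranges of $s$ are those found by Kenig, Ponce and Vega [13] on the line.

The proof in [4] follows Colliander and Kenig [6] and Holmer [11, 12]. It uses Riemann–Liouville integrals and an analytic family of boundary forcing operators. It also needs five bilinear estimates, each treated by dividing frequency space into regions. Two of these are in a "temporal" Bourgain space, which controls the boundary trace of the Duhamel term when $s\le-\frac12$.

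Li and Yang [14] gave a second proof for $u^2$ and $-\frac34<s<0$, using the boundary integral operator of Bona, Sun and Zhang. They extend that operator to $x<0$ by a frequency-dependent mixture of even and odd reflections, following [3], and this leads to principal-value estimates. They also use a temporal Bourgain space. These are the only proofs I know of for this theorem or one of its three cases. Related problems are treated in [7, 10].

### What is new

The contribution is the proof, which has three simplifications.

* **No temporal Bourgain space.** We place the nonlinearity in $X^{r,-b}$ with $r>-\frac12$, even when $s\le-\frac12$. The boundary trace of the Duhamel term then follows from Cauchy–Schwarz.
* **One bilinear argument.** All three nonlinearities, at all admissible $s$, reduce to one change of variables and the pointwise inequalities (4) and (5).
* **One explicit boundary operator.** After conjugation by $e^t$, the Schrödinger symbol has modulus exactly $\langle\tau-\xi^2\rangle$. The Duhamel estimate becomes an identity, and the elementary formula (8) solves the boundary problem for the whole range of $s$.

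No result from the references is used. The tools are Plancherel's theorem, the Cauchy–Schwarz and Young inequalities, and Schur's test.

Several ideas are borrowed. Step 1 of Section 2 reproves the bilinear Strichartz estimate of [1, 8, 16], in the multiplier language of Tao [18]. Nonlinear smoothing is familiar from [7, 8, 15]. The idea of extending across $x=0$ with both continuity and cancellation appears in [3, 5, 14]. Lemma 3 is classical [9, 17], and the power series in Section 5 is as in [2].

## 2. The bilinear estimate

Put $r=\frac23s$ if $N=uv$ or $\bar u\bar v$, and $r=0$ if $N=u\bar v$. In every case

$$
s\le r\le0,\qquad r>-\tfrac12 .
$$

**Proposition 1.** *There is $b\in(0,\frac12)$ such that, for all $u,v\in H^\infty(\mathbb R^2)$,*

$$
\|N(u,v)\|_{X^{r,-b}}\lesssim\|u\|_{X^{s,b}}\|v\|_{X^{s,b}}.\tag{2}
$$

**Proof.** Let $\zeta_j=(\xi_j,\tau_j)$ and $\Gamma=\{\zeta_1+\zeta_2+\zeta_3=0\}$, with Lebesgue measure in any two of the $\zeta_j$. Call a function $M\ge0$ on $\Gamma$ *admissible* if

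$$
\int_\Gamma M\prod_{j=1}^3 g_j(\zeta_j)\lesssim\prod_{j=1}^3\|g_j\|_{L^2}\qquad\text{for all }g_j\ge0.
$$

Any function bounded by a finite sum of admissible functions is admissible. In particular, weighted geometric means of admissible functions are admissible. Two applications of Cauchy–Schwarz show that $M$ is admissible if, for some $j\neq l$,

$$
\sup_{\zeta_l}\int M^2\,d\zeta_j<\infty.\tag{3}
$$

Let $(\epsilon_1,\epsilon_2,\epsilon_3)$ be $(1,1,-1)$, $(1,-1,-1)$, $(-1,-1,-1)$ for $uv$, $u\bar v$, $\bar u\bar v$ respectively. Put

$$
\omega_j=\tau_j-\epsilon_j\xi_j^2,\qquad\sigma_j=\langle\omega_j\rangle,\qquad D_{jk}=\epsilon_j\xi_j-\epsilon_k\xi_k .
$$

Test $N(u,v)$ against $\bar w$, where $w$ is a Schwartz function measured in $X^{-r,b}$. Conjugation turns the weight $\langle\tau-\xi^2\rangle$ into $\langle\tau+\xi^2\rangle$. By Plancherel, it therefore suffices to show that

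$$
M_*=(\langle\xi_1\rangle\langle\xi_2\rangle)^{-s}\langle\xi_3\rangle^{r}(\sigma_1\sigma_2\sigma_3)^{-b}
$$

is admissible. We compare its frequency weights with a power of

$$
W=\sigma_1\langle D_{23}\rangle+\sigma_2\langle D_{13}\rangle+\sigma_3\langle D_{12}\rangle .
$$

*Step 1. For each $p\in[0,\frac12)$ there is $b\in(0,\frac12)$ such that $W^p(\sigma_1\sigma_2\sigma_3)^{-b}$ is admissible.*

Let $\{j,k,l\}=\{1,2,3\}$ and $D=D_{jk}$. The function $\langle D\rangle^{-1}\sigma_k^{-2/3}$ passes the test (3): fix $\zeta_j$ and integrate in $\tau_k$, then in $\xi_k$. Exchanging $j$ and $k$ and taking a geometric mean, we see that

$$
M_0=\langle D\rangle^{-1}(\sigma_j\sigma_k)^{-1/3}
$$

is admissible.

Now fix $\zeta_l$. The map $\zeta_j\mapsto(\omega_j,\omega_k)$ has Jacobian $2D$. The sum $\omega_j+\omega_k$ depends only on $\xi_j$, and its derivative is the affine function $-2D$. So the map is injective on each of the sets $\{D>0\}$ and $\{D<0\}$. For $\beta>\frac12$ it follows that

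$$
\int|D|(\sigma_j\sigma_k)^{-2\beta}\,d\zeta_j\le\Big(\int\langle\omega\rangle^{-2\beta}d\omega\Big)^2<\infty .
$$

Using (3) where $|D|\ge1$ and comparing with $M_0$ where $|D|<1$, we find that

$$
M_1=\langle D\rangle^{1/2}(\sigma_j\sigma_k)^{-\beta}
$$

is admissible.

Let $\theta=\frac{1-2p}3\in(0,\frac13]$. Choose $\beta$ so close to $\frac12$ that $b_0=\frac\theta3+(1-\theta)\beta<\frac12$, and put $b=\max(b_0,p)$. Then

$$
(\sigma_l\langle D\rangle)^p(\sigma_1\sigma_2\sigma_3)^{-b}\le\langle D\rangle^p(\sigma_j\sigma_k)^{-b_0}=M_0^\theta M_1^{1-\theta}.
$$

Summing over $l$ completes Step 1.

*Step 2. Lower bounds for $W$.* Let $n=\max_j\langle\xi_j\rangle$. We use the equivalence of norms on the plane $\xi_1+\xi_2+\xi_3=0$.

If all the $D_{jk}$ vanish, then $\xi_j=\epsilon_jy$ for some $y$. Since $\epsilon_1+\epsilon_2+\epsilon_3\ne0$, this forces $y=0$. Thus $\sum|D_{jk}|$ is a norm on the plane, and

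$$
W\gtrsim n.\tag{4}
$$

For $N=uv$ and $N=\bar u\bar v$ we claim that also

$$
W\gtrsim\frac{n\,\langle\xi_1\rangle\langle\xi_2\rangle}{\langle\xi_3\rangle}.\tag{5}
$$

If $\min(|\xi_1|,|\xi_2|)\le1$, then $\langle\xi_1\rangle\langle\xi_2\rangle\lesssim\langle\xi_3\rangle$ and (4) suffices. Suppose instead that $|\xi_1|,|\xi_2|>1$. The sum $\omega_1+\omega_2+\omega_3$ equals $2\xi_1\xi_2$ for $uv$, and $\xi_1^2+\xi_2^2+\xi_3^2$ for $\bar u\bar v$. Hence

$$
\sigma_1+\sigma_2+\sigma_3\ge2|\xi_1\xi_2|\ge\langle\xi_1\rangle\langle\xi_2\rangle .
$$

Since $\epsilon_1=\epsilon_2$, on the line $\xi_3=0$ the three numbers $\epsilon_j\xi_j$ are $\epsilon_1\xi_1$, $-\epsilon_1\xi_1$, $0$. They are distinct except at the origin. So each $|D_{jk}|+|\xi_3|$ is a norm on the plane, which gives $\langle D_{jk}\rangle\gtrsim n/\langle\xi_3\rangle$ for all $j\ne k$. These two bounds prove (5).

*Step 3. Conclusion.* Note that $\langle\xi_1\rangle\langle\xi_2\rangle\le n^2$. For $u\bar v$, take $p=-2s$. By (4),

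$$
(\langle\xi_1\rangle\langle\xi_2\rangle)^{-s}\le n^p\lesssim W^p .
$$

For $uv$ and $\bar u\bar v$, take $p=-\frac23s=-r$. By (5),

$$
(\langle\xi_1\rangle\langle\xi_2\rangle)^{-s}\langle\xi_3\rangle^r=\bigg(\frac{(\langle\xi_1\rangle\langle\xi_2\rangle)^{3/2}}{\langle\xi_3\rangle}\bigg)^p\lesssim W^p .
$$

In both cases the hypothesis on $s$ says exactly that $0\le p<\frac12$. By Step 1, $M_*$ is admissible. ∎

Fix this $b$ from now on. By density, $N$ extends uniquely to a bounded real-bilinear map $X^{s,b}\times X^{s,b}\to X^{r,-b}$.

Let $\rho_\delta$ be a standard compactly supported mollifier on $\mathbb R^2$. For $u\in X^{s,b}$, the functions $u*\rho_\delta$ lie in $H^\infty$ and converge to $u$ in $X^{s,b}$. Therefore

$$
N(u,u)=\lim_{\delta\to0}N(u*\rho_\delta,u*\rho_\delta)\quad\text{in }\mathcal S'(\mathbb R^2).
$$

This shows that $N(u,u)$ depends locally on $u$, and that it is the ordinary product wherever $u\in L^2_{\rm loc}$. Part 1 of the theorem is proved.

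## 3. Traces and cutoffs

From now on,

$$
\sigma=\langle\tau-\xi^2\rangle,\qquad L=\langle\tau\rangle^{1/2}.
$$

We use two elementary facts. First, multiplication by a Schwartz function of $t$ is bounded on $H^a(\mathbb R_t)$, $X^{a,\beta}$ and $Y^a$. Indeed, it is a convolution in $\tau$, so Young's inequality and $\langle y+z\rangle^a\lesssim\langle y\rangle^a\langle z\rangle^{|a|}$ apply.

Second, Fourier inversion and dominated convergence give

$$
\|u\|_{C_b(\mathbb R_t;H^a)}\lesssim\Big\|\langle\xi\rangle^a\int|\hat u|\,d\tau\Big\|_{L^2_\xi},\tag{6}
$$

including continuity in $t$ whenever the right side is finite. The same holds with the roles of $x$ and $t$ exchanged.

**Lemma 2.** *Let $\beta>\frac12$ and $\frac12-2\beta<a\le0$. Then*

$$
\int\langle\xi\rangle^{-2a}\sigma^{-2\beta}\,d\xi\lesssim L^{-2a-1},\tag{7}
$$

*and $X^{a,\beta}$ embeds continuously in $Y^a$.*

**Proof.** Where $\frac12\le\langle\xi^2\rangle/\langle\tau\rangle\le2$, we have $\langle\xi\rangle\sim L$. There the integrand is $\lesssim L^{-2a-1}\langle\xi\rangle\sigma^{-2\beta}$. Substituting $\eta=\xi^2$ on $|\xi|\ge1$ gives $\int\langle\xi\rangle\sigma^{-2\beta}d\xi\lesssim1$.

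Elsewhere, $\sigma\ge|\langle\xi^2\rangle-\langle\tau\rangle|\gtrsim\xi^2+L^2$. This region contributes at most a constant times

$$
\int(\xi^2+L^2)^{-a-2\beta}d\xi=CL^{1-2a-4\beta}\le CL^{-2a-1}.
$$

This proves (7).

Put $G=\langle\xi\rangle^a\sigma^\beta\hat u$. Cauchy–Schwarz gives

$$
\langle\xi\rangle^a\int|\hat u|\,d\tau\lesssim\|G(\xi,\cdot)\|_{L^2},\qquad L^{a+\frac12}\int|\hat u|\,d\xi\lesssim\|G(\cdot,\tau)\|_{L^2},
$$

where the second bound uses (7). The embedding follows from the two versions of (6). ∎

**Lemma 3.** *For $|a|<\frac12$, multiplication by $\mathbf 1_{t>0}$ or by $\mathbf 1_{t<0}$ extends to a bounded operator on $H^a(\mathbb R)$.*

**Proof.** It suffices to treat $\mathbf 1_{t>0}$ and, by duality, $0\le a<\frac12$. On the Fourier side the operator is the $L^2$ projection

$$
\Pi g(\tau)=\frac12g(\tau)+\frac1{2\pi i}\,\mathrm{p.v.}\!\int\frac{g(\eta)}{\tau-\eta}\,d\eta .
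$$

The kernel of $|\tau|^a\Pi|\tau|^{-a}-\Pi$ is bounded in modulus by

$$
k(\tau,\eta)=\frac{\big||\tau/\eta|^a-1\big|}{|\tau-\eta|}.
$$

By homogeneity, $\int k\,|\eta|^{-1/2}d\eta=C|\tau|^{-1/2}$ and $\int k\,|\tau|^{-1/2}d\tau=C|\eta|^{-1/2}$. These integrals converge because $a<\frac12$. By Schur's test, $|\tau|^a\Pi|\tau|^{-a}$ is bounded on $L^2$. Together with the $L^2$ bound for $\Pi$, this proves the lemma. ∎

By density, the identities $\mathbf 1_{t>0}h=h$ on $(0,\infty)$ and $\mathbf 1_{t<0}\mathbf 1_{t>0}h=0$ hold for all $h\in H^a$. We apply the lemma with $a=\mu\in(-\frac18,\frac14]$.

## 4. The linear problem

Let

$$
P=e^{-t}(i\partial_t-\partial_x^2)e^{t}=i\partial_t+i-\partial_x^2 .
$$

Define $\kappa=\kappa(\tau)$ by $\kappa^2=i-\tau$ and $\operatorname{Re}\kappa>0$. The symbol of $P$ is $\xi^2+\kappa^2$, and

$$
|\xi^2+\kappa^2|=\sigma,\qquad|\kappa|=L .
$$

For $h\in H^\mu(\mathbb R)$, define $Bh=B_1h+B_2h$ by

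$$
\mathcal F_tB_1h=\operatorname{sgn}(x)\,e^{-\kappa|x|}\,\hat h(\tau),\qquad
\mathcal F_tB_2h=2\cdot\mathbf 1_{x<0}\,(1+Lx)e^{Lx}\,\hat h(\tau),\tag{8}
$$

with $\operatorname{sgn}0=1$. The first term is the odd extension of the decaying solution of $Pv=0$ on $x>0$. The second removes its jump at $x=0$ without changing its mean in $x$. Integrating the exponentials gives

$$
\widehat{B_1h}=\frac{-2i\xi}{\xi^2+\kappa^2}\,\hat h,\qquad\widehat{B_2h}=\frac{2i\xi}{(\xi+iL)^2}\,\hat h.\tag{9}
$$

**Lemma 4.** *The map $B:H^\mu(\mathbb R)\to Z$ is bounded. We have $PBh=0$ on $x>0$ and $Bh(0,\cdot)=h$. If $\mathbf 1_{t<0}h=0$, then $Bh(\cdot,0)=0$ on $x>0$.*

**Proof.** *Equation and boundary value.* The sum of the two kernels in (8) is bounded by $3$, is continuous in $x$, and equals $1$ at $x=0$. Hence $B$ is bounded into $C_b(\mathbb R_x;H^\mu)$, and $Bh(0,\cdot)=h$. For $x>0$ the kernel is $e^{-\kappa x}$, which is annihilated by $\kappa^2-\partial_x^2$. Thus $PBh=0$ there.

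*The $X^{s,b}$ bound.* Adding the fractions in (9) and using $0\le-s\le1$, we get

$$
|\widehat{Bh}|=\frac{2|\xi|\,|2iL\xi-L^2-\kappa^2|}{\sigma\,(\xi^2+L^2)}|\hat h|
\lesssim\frac{\min(|\xi|,L)}{\sigma}|\hat h|\le\frac{\langle\xi\rangle^{-s}L^{1+s}}{\sigma}|\hat h| .
$$

By (7) with $a=0$ and $\beta=1-b$,

$$
\|Bh\|_{X^{s,b}}^2\lesssim\int L^{2s+2}|\hat h|^2\int\sigma^{2b-2}\,d\xi\,d\tau\lesssim\int L^{2s+1}|\hat h|^2\,d\tau=\|h\|_{H^\mu}^2 .
$$

*The $C_b(\mathbb R_t;H^s)$ bound for $B_1$.* Given $h$, let $g(t)=\mathbf 1_{t<0}e^th(t)$. On $t\le0$ the function $e^t$ agrees with a Schwartz function, so Lemma 3 gives $\|g\|_{H^\mu}\lesssim\|h\|_{H^\mu}$. Define $Kh$ by $\widehat{Kh}(\xi)=-2\xi\,\hat g(\xi^2)$. Then

$$
\|Kh\|_{H^s}^2=4\int_0^\infty(1+\eta)^s\eta^{1/2}|\hat g(\eta)|^2\,d\eta\lesssim\|h\|^2_{H^\mu}.
$$

The time Fourier transform of $\mathbf 1_{t>0}e^{-t+it\xi^2}$ is $i/(\xi^2+\kappa^2)$. So for Schwartz $h$, formula (9) gives

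$$
\mathcal F_xB_1h(\xi,t)=-2\xi\int_{-\infty}^0e^{-iy\xi^2}e^yh(t+y)\,dy .
$$

In other words,

$$
B_1h(\cdot,t)=K\big(h(t+\cdot)\big).\tag{10}
$$

Both sides depend continuously on $h\in H^\mu$ as elements of $\mathcal S'(\mathbb R^2)$, so (10) holds for every $h\in H^\mu$. Translations are isometric and strongly continuous on $H^\mu$. This gives the required bound and continuity.

*The $C_b(\mathbb R_t;H^s)$ bound for $B_2$.* Let $\gamma=s+\frac34\in(0,1)$. By scaling, $\int|\tau|^{-\gamma}(\xi^2+|\tau|)^{-1}d\tau=C|\xi|^{-2\gamma}$. Cauchy–Schwarz therefore gives

$$
\Big(\langle\xi\rangle^s\int|\widehat{B_2h}|\,d\tau\Big)^2
\le4|\xi|^{2s+2}\Big(\int\frac{|\hat h|\,d\tau}{\xi^2+\langle\tau\rangle}\Big)^2
\lesssim\int\frac{|\xi|^{1/2}\langle\tau\rangle^\gamma|\hat h|^2}{\xi^2+\langle\tau\rangle}\,d\tau .
$$

The integral of the right side in $\xi$ is $C\int\langle\tau\rangle^{\gamma-1/4}|\hat h|^2d\tau=C\|h\|_{H^\mu}^2$. Now apply (6).

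*Initial value.* If $\mathbf 1_{t<0}h=0$, then $B_1h(\cdot,0)=Kh=0$ by (10). The term $B_2h$ vanishes on $x>0$ at every time. ∎

**Proposition 5.** *There is a bounded linear map*

$$
S:H^s(\mathbb R^+)\times H^\mu(\mathbb R^+)\times X^{r,-b}\to Z
$$

*such that $u=S(u_0,f,F)$ satisfies $iu_t-u_{xx}=F$ on $\mathbb R^+\times(0,1)$, with $u(\cdot,0)=u_0$ on $\mathbb R^+$ and $u(0,\cdot)=f$ on $(0,1)$.*

**Proof.** Let $\tilde u_0$ and $\tilde f$ be the extensions to $\mathbb R$ of least norm. They depend linearly on the data, because the spaces are Hilbert spaces. Fix $\psi\in C_c^\infty(\mathbb R_t)$ equal to $1$ near $[0,1]$. We match the forcing, the initial value and the boundary value in turn. Each step is linear and bounded.

First, put

$$
\hat w=\frac{\widehat{\psi e^{-t}F}}{\xi^2+\kappa^2}.
$$

Then $Pw=\psi e^{-t}F$ and $\|w\|_{X^{r,1-b}}=\|\psi e^{-t}F\|_{X^{r,-b}}$. Since $r>-\frac12$ and $1-b>\frac12$, Lemma 2 gives $w\in Y^r$. Since $r\ge s$ and $1-b>b$, we have $w\in Z$.

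Second, put

$$
\phi=\tilde u_0-w(\cdot,0)\in H^s(\mathbb R),\qquad\mathcal F_xz=e^{-|t|+it\xi^2}\hat\phi(\xi).
$$

Then $Pz=0$ for $t>0$, and $z(\cdot,0)=\phi$. Also $\hat z=2\sigma^{-2}\hat\phi$, so $\|z\|_{X^{s,1}}=C\|\phi\|_{H^s}$. Lemma 2 with $\beta=1$ gives $z\in Z$.

Third, put

$$
h=\mathbf 1_{t>0}\big(\psi e^{-t}\tilde f-w(0,\cdot)-z(0,\cdot)\big),\qquad v=w+z+Bh .
$$

By Lemma 3, $h\in H^\mu$ and $\mathbf 1_{t<0}h=0$. By Lemma 4, $v\in Z$ and

$$
Pv=\psi e^{-t}F\ \ (x,t>0),\qquad v(\cdot,0)=u_0\ \ (x>0),\qquad v(0,\cdot)=\psi e^{-t}f\ \ (t>0).
$$

Set $S(u_0,f,F)=\psi e^tv$. ∎

## 5. Proof of the theorem

It remains to prove parts 2 and 3.

*Small data.* Put $U_1=S(u_0,f,0)$ and $Q(u,v)=S(0,0,N(u,v))$. By Propositions 1 and 5, $Q$ is real-bilinear and satisfies

$$
\|Q(u,v)\|_Z\le A\|u\|_Z\|v\|_Z
$$

for some constant $A>0$. Any solution $u\in Z$ of $u=U_1+Q(u,u)$ solves (1) with $T=1$. Define

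$$
U_m=\sum_{k=1}^{m-1}Q(U_k,U_{m-k})\quad(m\ge2),\qquad u=\sum_{m\ge1}U_m .
$$

There are at most $4^{m-1}$ ways to bracket a product of $m$ factors. So $U_m$ is the value at $(U_1,\dots,U_1)$ of an $m$-linear map of norm at most $(4A)^{m-1}$.

For $\|U_1\|_Z<1/(4A)$, the series therefore converges absolutely, is analytic in $U_1$, and satisfies $u=U_1+Q(u,u)$. For $N=uv$ all these maps are complex-multilinear, so the dependence is holomorphic.

Since $U_1$ is a bounded linear function of the data, we obtain an analytic solution map, with $T=1$, on a ball of data of some radius $\varepsilon>0$.

*Large data.* For $0<\lambda\le1$ we have $\lambda\langle y\rangle\le\langle\lambda y\rangle\le\langle y\rangle$. Hence

$$
\|g(\lambda\,\cdot)\|_{H^a}\le\lambda^{-\frac12+\min(a,0)}\|g\|_{H^a}
$$

on $\mathbb R$, and so also on $\mathbb R^+$. Since $s>-\frac34$ and $\mu>-\frac18$, data of norm less than $R$ satisfy

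$$
\|\lambda^2u_0(\lambda\,\cdot)\|_{H^s(\mathbb R^+)}+\|\lambda^2f(\lambda^2\,\cdot)\|_{H^\mu(\mathbb R^+)}<\lambda^{3/4}R .
$$

Take $\lambda=\big(\min(\varepsilon,1)/(1+R)\big)^{4/3}$, and let $U$ be the solution just constructed for these rescaled data. Put

$$
u(x,t)=\lambda^{-2}U(x/\lambda,t/\lambda^2).
$$

For fixed $\lambda$, the dilation $(x,t)\mapsto(x/\lambda,t/\lambda^2)$ acts boundedly on $X^{s,b}$, $X^{r,-b}$ and $Y^s$. It commutes with $N$ by density. Hence $u\in Z$ solves (1) with

$$
T=\lambda^2=c(1+R)^{-8/3}.
$$

The map $(u_0,f)\mapsto u$ is the small-data solution map composed with two bounded linear maps, so it is analytic. ∎
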